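\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Galois actions without model companions]{Model theory of Galois actions without model companions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 03C45, 12H10, 20E18.}
\thanks{\textit{Key words and phrases}. Difference field, Existentially closed model, Frattini cover, NSOP$_1$.}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
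\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the first-order theories of existentially closed fields with an action of an arbitrary torsion Abelian group, and more generally of an arbitrary locally finite group, whether or not a model companion exists. These theories are given by Galois axioms and are NSOP$_1$, and all extensions of such fields are elementary. They are simple if the model companion exists and have TP$_2$ otherwise. If an Abelian group is neither torsion nor a subgroup of $\Qq$, then each of its existentially closed actions interprets arithmetic. We prove a similar converse for non-Abelian groups.
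\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a group. A \emph{$G$-field} is a field on which $G$ acts by automorphisms. We write $T_G$ for the set of sentences true in all existentially closed (\emph{e.c.}) $G$-fields. If the class of e.c.\ $G$-fields is elementary, then $T_G$ is the model companion of the theory of $G$-fields, and one says that \emph{$G$-TCF exists}. Earlier work has concentrated on deciding when this happens.
\begin{itemize}
\item The theory $G$-TCF exists for $G=\Zz$ \cite{Mac,CH}, for finite groups \cite{Sj,HK}, and for $G=\Qq$ \cite{Med}. By a result of Hrushovski, it does not exist for $G=\Zz^2$ (see \cite{Ki}).

\item Beyarslan and Kowalski \cite[Theorem 1.1]{BK1} proved that for a torsion Abelian group $A$, the theory $A$-TCF exists exactly when each primary part of $A$ is finite or a Pr\"ufer group, and that it is then simple. They treated finitely generated nilpotent and virtually free groups in \cite{BK2}.

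\item Yanagawa \cite[Theorem C]{Ya} has recently settled the existence question for all groups, see Fact \ref{yanagawa}. Overlapping results of Peng are discussed in \cite{Ya}.
\end{itemize}
These results describe $T_G$ only when it is a model companion. Already for $G=C_p\times C_{p^\infty}$, they do not say when two e.c.\ $G$-fields are elementarily equivalent, or whether these fields are tame in any sense. For groups and for division rings, the absence of a model companion comes together with an interpretation of arithmetic \cite{HW}.

Our first result extends \cite[Theorem 1.1]{BK1} to a trichotomy with no restriction on the Abelian group. The \emph{algebraic part} of a $G$-field is the $G$-subfield of elements algebraic over the prime field.

\begin{theorem}\label{abelian}
Let $A$ be an Abelian group and $K$ be an e.c.\ $A$-field.
\begin{enumerate}
\item If $A$ embeds into $\Qq$, or $A$ is torsion and each of its primary parts is finite or a Pr\"ufer group, then $K$ is simple.
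\item If $A$ is any other torsion group, then $K$ is $\mathrm{NSOP}_1$ and has $\mathrm{TP}_2$.
\item In all the remaining cases, $K$ interprets $(\Nn,+,\cdot)$.
\end{enumerate}
The theory $A$-$\mathrm{TCF}$ exists exactly in case $(1)$. Nevertheless, for every torsion $A$ the theory of $K$ is axiomatized by Galois axioms together with a description of the algebraic part of $K$, and every extension of e.c.\ $A$-fields is elementary.
\end{theorem}

Case (1) and the assertion about $A$-TCF are known from the works above. For torsion groups, commutativity will play no role in our arguments, and our main result is the following.

\begin{theorem}\label{positive}
Let $G$ be a locally finite group and $K$ be an e.c.\ $G$-field.
\begin{enumerate}
\item The theory of $K$ is axiomatized by the Galois axioms $\Ax(G)$ of Definition \ref{axioms} together with sentences describing the algebraic part of $K$. Two e.c.\ $G$-fields are elementarily equivalent if and only if their algebraic parts are isomorphic.
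\item Every regular extension of models of $T_G$ is elementary. In particular, every extension of e.c.\ $G$-fields is elementary.
\item $K$ is $\mathrm{NSOP}_1$.
\item If $G$-$\mathrm{TCF}$ exists, then $K$ is simple. Otherwise $K$ has $\mathrm{TP}_2$.
\end{enumerate}
\end{theorem}

Item (2) says that $T_G$ becomes model complete after adding predicates for ``this monic polynomial has a root''. To state a converse, let us call a group $G$ \emph{flat} if $H_2(G,M)=0$ for every prime $p$ and every $\Ff_p[G]$-module $M$. Locally free groups are flat, and flat groups are torsion-free.

\begin{theorem}\label{negative}
Suppose that $G$ is neither locally finite nor flat, and let $K$ be an e.c.\ $G$-field.
\begin{enumerate}
\item $K$ has $\mathrm{TP}_2$.
\item Some e.c.\ extension of $K$ interprets full second-order arithmetic.
\item If $G$ is not a torsion group, then $K$ itself interprets $(\Nn,+,\cdot)$.
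\item If $G$ is countable, then some extension of e.c.\ $G$-fields is not elementary.
\end{enumerate}
\end{theorem}

\begin{cor}\label{classification}
\begin{enumerate}
\item Let $G$ be any countable group. All regular extensions of models of $T_G$ are elementary if and only if $G$ is locally finite or locally free.
\item Suppose that $G$ is locally free or not flat. This holds if $G$ has torsion, or is solvable, linear, or finitely presented. Then the following are equivalent:
\begin{enumerate}
\item $G$ is locally finite or locally free;
\item $T_G$ is $\mathrm{NSOP}_1$;
\item no model of $T_G$ has the strict order property;
\item no e.c.\ $G$-field interprets $(\Nn,+,\cdot)$.
\end{enumerate}
Moreover, every e.c.\ $G$-field is simple if $G$-$\mathrm{TCF}$ exists, and has $\mathrm{TP}_2$ otherwise.
\end{enumerate}
\end{cor}

\begin{remark}
Two points are not settled here. We do not know whether there is a flat group which is not locally free, and Corollary \ref{classification}(2) says nothing about such groups (see Section \ref{secflat}). We also do not know whether Theorem \ref{negative}(3) extends to torsion groups which are not locally finite. Neither point concerns Abelian or locally finite groups.
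\end{remark}

Our conventions are as follows. The language of $G$-fields is $L_G$, the field of invariants is $K^G$, and $K$ is \emph{strict} if the action is faithful. The absolute Galois group of $K$ is $\gal(K)$. For a finite group $J$, we denote by $\widetilde J\to J$ its universal Frattini cover \cite[Chapter 22]{FJ}: the profinite group $\widetilde J$ is projective and finitely generated, and none of its proper closed subgroups maps onto $J$. Homomorphisms and cocycles on profinite groups are continuous. A structure is simple (NSOP$_1$, etc.) if its theory is, and an incomplete theory is NSOP$_1$ if all its completions are. Parameters are allowed in definitions and interpretations.

The Galois axioms of \cite[Definition 1.3]{BK1} prescribe the groups $\gal(K^H)$ up to isomorphism. This is first-order because these groups are required to be small. They are not small when $G$-TCF does not exist, so we prescribe only the dimensions of $H^1(\gal(K^H),S)$ for simple $H$-modules $S$. The main point is that these dimensions do not depend on $K$, and that they decide which embedding problems over $H$ have surjective solutions.

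In Section \ref{secgen}, we collect results which hold for all groups. In Section \ref{secgal}, we solve the embedding problems and compute the dimensions mentioned above. Theorem \ref{negative} is proved in Section \ref{secneg}, and the other results stated above are proved in Section \ref{secpos}. Section \ref{secmisc} contains a limit law, decidable examples, and a discussion of flat groups.

\section{General results on $G$-fields}\label{secgen}

\subsection{Existential closedness}
The next statements are in \cite[Proposition 2.2, Remark 2.3, Corollary 2.5, Proposition 2.11]{BK1} and \cite[Lemma 3.4]{HK}. Item (2) is due to Hrushovski, and Item (4) goes back to \cite{Sj}.

\begin{fact}\label{basic}
Let $K$ be an e.c.\ $G$-field and $H\leqslant G$.
\begin{enumerate}
\item $K$ is perfect and strict, and every $G$-field extension of $K$ is regular.
\item The $H$-field $K$ is existentially closed in each of its regular $H$-field extensions.
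\item If $H$ is finitely generated, then $K^H$ is pseudo algebraically closed (PAC).
\item If $G$ is finite, then $\gal(K^G)\to G$ is the universal Frattini cover.
\end{enumerate}
\end{fact}

A PAC field is existentially closed in its regular extensions, its algebraic extensions are PAC, and its absolute Galois group is projective \cite[11.3.5, 11.2.5, 11.6.2]{FJ}. If this group is small, then the field is simple \cite[Section 4]{CP}. We also use Artin's theorem \cite[Lemma 1.3.2]{FJ}: a profinite group acting on a field faithfully and with open stabilizers is the Galois group of this field over the invariants.

The next fact is used only for Theorem \ref{abelian} and Corollary \ref{classification}, and only for groups which are not locally finite.

\begin{fact}[{\cite[Theorem C]{Ya}}]\label{yanagawa}
The theory $G$-$\mathrm{TCF}$ exists if and only if either $G$ is locally free, or $G$ is locally finite and for each prime $p$ the dimension of $\Hom(\ker(\widetilde J\to J),\Ff_p)$ is bounded as $J$ ranges over the finite subgroups of $G$.
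\end{fact}

For a perfect $G$-field $K$, we set
$$\cE(K):=\{(\tau,g)\in\aut(K^{\alg})\times G\ |\ \tau\text{ acts on $K$ as }g\}.$$
This is an extension of $G$ by $\gal(K)$. An extension $K\subseteq L$ of perfect $G$-fields gives a restriction map $\cE(L)\to\cE(K)$, which is onto if and only if the extension is regular. If $G$ is finite, then $\cE(K)$ is profinite. If moreover $K$ is strict, then $\cE(K)=\gal(K^G)$.

The following lemma is contained in \cite[Theorem 3.2]{BK1} for torsion Abelian groups, and in \cite[Proposition 10.1.4]{Ya} in general. We include a proof by the Frattini argument.

\begin{lemma}\label{nilpotent}
If $K$ is an e.c.\ $G$-field, then $\gal(K)$ is pronilpotent.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow subgroup of $\gal(K)$ and $\mathcal D$ be its normalizer in $\cE(K)$. By the conjugacy of Sylow subgroups, $\mathcal D$ maps onto $G$. Hence the fixed field of the closed subgroup $\mathcal D\cap\gal(K)$ is an algebraic $G$-field extension of $K$. By Fact \ref{basic}(1), it equals $K$, so $P$ is normal in $\gal(K)$.
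\end{proof}

\subsection{Cyclic equations}
We treat Kummer and Artin--Schreier equations together. Let $F$ be a field and $p$ be a prime. If $p\neq\mathrm{char}(F)$, let $\Gg$ be the multiplicative group and $\lambda(y)=y^p$. Otherwise, let $\Gg$ be the additive group and $\lambda(y)=y^p-y$. We write $\oplus,\ominus$ for the operations of $\Gg$, and $[d]$ for the class of $d$ in the $\Ff_p$-vector space
$$V_p(F):=\Gg(F)/\lambda(\Gg(F)).$$
If $F$ contains all $p$-th roots of unity (which is automatic in characteristic $p$), then $V_p(F)\cong\Hom(\gal(F),\Ff_p)$. For $a\in F^n$ and $x=(x_0,\dots,x_n)$, we put
$$\ell_a(x):=x_0+a_1x_1+\dots+a_nx_n.$$
The formula ``$[1/\ell_a(x)]=[d]$'' is understood to include $\ell_a(x)\neq0$. It is existential.

\begin{lemma}\label{cyclic}
Let $X\subseteq F^n$, and let $d_a\in\Gg(F)$ for $a\in X$.
\begin{enumerate}
\item The $F(x)$-algebra with generators $(y_a)_{a\in X}$ and relations $\lambda(y_a)\oplus d_a=1/\ell_a(x)$ is a field, and it is regular over $F$.
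\item If $F$ is PAC and $X$ is finite, then there is $c\in F^{n+1}$ such that $[1/\ell_a(c)]=[d_a]$ for all $a\in X$.
\item If $F$ is PAC and $V_p(F)$ is infinite, then $F$ has $\mathrm{TP}_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $X$ is finite and $F$ is algebraically closed. The $\ell_a$ are pairwise non-associated primes of $F[x]$. The equation for $y_a$ defines a cyclic extension of $F(x)$ of degree $p$, which is totally ramified at $\ell_a$ and unramified at $\ell_b$ for $b\neq a$. So none of these extensions lies in the compositum of the others, and they are linearly disjoint.

Item (2) follows from (1). For (3), take distinct $a_i\in F$ and distinct classes $[d_j]$, where $i,j\in\Nn$. In the array of formulas $[1/\ell_{a_i}(x)]=[d_j]$, each row is $2$-inconsistent, and each path is consistent by (2).
\end{proof}

Item (3) is a form of Chatzidakis' theorem that unbounded PAC fields are not simple \cite{Ch1}.

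\subsection{Algebraically closed $G$-fields}
By Shapiro's lemma, subgroups of flat groups are flat. Hence a flat group contains neither $C_p$ nor $\Zz^2$. Locally free groups are flat, since homology commutes with directed unions. The relation between flatness and cyclic extensions in the next result also appears in \cite[Section 3]{Ya}.

\begin{prop}\label{flat}
Let $K$ be an e.c.\ $G$-field. If $G$ is flat, then $K$ is algebraically closed. Otherwise, $V_p(K)\neq0$ for some prime $p$.
\end{prop}
\begin{proof}
For an $\Ff_p[G]$-module $M$, let $M^*=\Hom(M,\Ff_p)$ be its profinite dual. Since $H^2(G,M^*)\cong H_2(G,M)^*$, the group $G$ is flat if and only if all its extensions by such modules $M^*$ split.

Suppose that $K$ is not algebraically closed, and let $p$ be the least prime dividing the order of $\gal(K)$. Adjoining the $p$-th roots of unity gives an extension of degree less than $p$, so they lie in $K$. By Lemma \ref{nilpotent}, $M:=\Hom(\gal(K),\Ff_p)$ is non-zero, so $V_p(K)\neq0$. Let $N$ be the maximal elementary Abelian $p$-extension of $K$. The image of $\cE(K)$ in $\aut(N)\times G$ is an extension of $G$ by $M^*$. A splitting would make $N$ a proper algebraic $G$-field extension of $K$. Thus $G$ is not flat.

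Suppose now that $K$ is algebraically closed. We first check that so is every e.c.\ $G$-field $K'\supseteq K$. If not, some non-constant monic polynomial over $K'$ has no root in any $G$-field extension of $K'$. By compactness, its coefficients satisfy an existential formula without parameters which excludes a root in every $G$-field. This formula has a solution in $K$, which is absurd.

Let $1\to M^*\to E\to G\to1$ be an extension. Let $Y$ be the disjoint union of the $E$-sets $E/U$, where $U$ ranges over the open subgroups of $M^*$. The group $E$ acts on the field of rational functions $\Omega=K(t_y:y\in Y)$, acting on $K$ through $G$. By Artin's theorem, $\Omega$ is Galois over the $G$-field $L=\Omega^{M^*}$ with group $M^*$. Take an e.c.\ $G$-field $K'\supseteq L$. It is algebraically closed, so we may assume that $L\subseteq\Omega\subseteq K'$. Let $g\in G$ and let $e\in E$ lie over $g$. The embeddings $g,e:\Omega\to K'$ agree on $L$, so they differ by an element of $\gal(\Omega/L)$. Therefore $g$ acts on $\Omega$ as a unique element of $E$ lying over $g$. This splits the extension, so $G$ is flat.
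\end{proof}

\section{Absolute Galois groups}\label{secgal}
We fix a finite group $H$. A \emph{group over $H$} is a profinite group $\cE$ with an epimorphism onto $H$, whose kernel is denoted by $\cE^\circ$. Maps \emph{over $H$} commute with these epimorphisms. The letter $S$ ranges over simple $\Ff_p[H]$-modules, for all primes $p$. We define
$$d_S(\cE):=\dim_{\Ff_p}H^1(\cE,S)\in\Nn\cup\{\infty\}.$$

\begin{remark}\label{inflation}
Let $\cE\to\cE'$ be an epimorphism over $H$ with kernel $R$, and let $c:\cE\to S$ be a cocycle. Then $c|_R$ is an $\cE$-equivariant homomorphism. Hence either $c(R)=S$, or $c(R)=0$ and $c$ is inflated from $\cE'$. Inflation is injective on $H^1$, and all coboundaries are inflated. So $d_S(\cE')\leqslant d_S(\cE)$, and if $d_S(\cE')$ is finite, then equality holds exactly when all cocycles are inflated.
\end{remark}

The first lemma is an embedding property relative to $H$. Its proof is a cocycle count in the tradition of Gasch\"utz.

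\begin{lemma}\label{embprop}
Let $\alpha:\cE\to B_0$ and $\beta:B\to B_0$ be epimorphisms over $H$. Suppose that $\cE$ is projective, $B$ is finite, $B^\circ$ is nilpotent, and $d_S(B)\leqslant d_S(\cE)$ for all $S$. Then there is an epimorphism $\gamma:\cE\to B$ such that $\beta\gamma=\alpha$.
\end{lemma}
\begin{proof}
The assumptions on $B$ pass to its quotients over $H$. By induction on $|\ker\beta|$, we may therefore assume that $S:=\ker\beta$ is a minimal normal subgroup of $B$. It lies in the nilpotent group $B^\circ$, so it meets the centre of $B^\circ$ non-trivially. Hence it is central in $B^\circ$, and it is a simple $H$-module.

By projectivity, $\alpha$ lifts to $\gamma_0:\cE\to B$. Suppose that $\gamma_0$ is not onto. Then $\gamma_0(\cE)\cap S$ is a proper submodule of $S$, so it is trivial and $B=S\rtimes B_0$. The projection $B\to S$ is a cocycle which is not inflated from $B_0$. Therefore
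$$d_S(\cE)\geqslant d_S(B)>d_S(B_0).$$
Take a cocycle $c:\cE\to S$ which is not inflated from $B_0$. It maps $\ker\alpha$ onto $S$, so $\gamma:=(c,\alpha)$ is the required epimorphism.
\end{proof}

The second lemma will be used for amalgamation.

\begin{lemma}\label{minimal}
Let $\cE\to\cE_i$ $(i=0,1,2)$ be epimorphisms over $H$ such that each $\cE_i^\circ$ is pronilpotent. Then there is a closed subgroup $\cQ\leqslant\cE$ mapping onto each $\cE_i$ such that $\cQ^\circ$ is pronilpotent, and every cocycle $\cQ\to S$ is inflated from one of the groups $\cE_i$.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, there is a minimal closed subgroup $\cQ$ which maps onto each $\cE_i$. Let $R_i\leqslant\cQ^\circ$ be the kernel of $\cQ\to\cE_i$. Then $\cQ$ has no proper closed subgroup $\cQ'$ with $R_i\cQ'=\cQ$ for all $i$.

Let $P$ be a Sylow subgroup of $\cQ^\circ$. Its image in $\cE_i$ is a Sylow subgroup of $\cE_i^\circ$, so $R_iP$ is normal in $\cQ$. By the Frattini argument, $R_iN_{\cQ}(P)=\cQ$ for all $i$. Thus $P$ is normal.

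Suppose that a cocycle $c:\cQ\to S$ is not inflated from any $\cE_i$. Then $c(R_i)=S$ for all $i$, and $\cQ':=c^{-1}(0)$ is a proper closed subgroup. Since $c(rg)=c(r)+c(g)$ for $r\in R_i$ and $g\in\cQ$, we get $R_i\cQ'=\cQ$ for all $i$, a contradiction.
\end{proof}

For a finite group $J\geqslant H$, let $\widetilde J_H$ be the preimage of $H$ in $\widetilde J$. For a locally finite group $G\geqslant H$, we define
$$m_G(H,S):=\sup\{d_S(\widetilde J_H)\ |\ H\leqslant J\leqslant G,\ J\text{ finite}\}.$$
Every projective group over $J$ has a map to $\widetilde J$ over $J$, and any such map is onto. This applies to $\widetilde{J'}_J$ for a finite $J'\geqslant J$, so $d_S(\widetilde J_H)$ is non-decreasing in $J$. For $H=\{1\}$, the next result follows from \cite[Proposition 10.3.1]{Ya}.

\begin{prop}\label{invariants}
Let $G$ be locally finite, $H\leqslant G$ be finite, and $K$ be an e.c.\ $G$-field. A finite group over $H$ is a quotient of $\gal(K^H)$ over $H$ if and only if it is such a quotient of $\widetilde J_H$ for some finite $J$ with $H\leqslant J\leqslant G$. In particular, for all $S$ we have
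$$d_S(\gal(K^H))=m_G(H,S).$$
\end{prop}
\begin{proof}
The group $\gal(K^J)$ is projective, so it maps onto $\widetilde J$ over $J$. Hence $\gal(K^H)$ maps onto $\widetilde J_H$ over $H$.

Conversely, let $N\supseteq K$ be a finite Galois extension of $K^H$, say $N=K[X]/(f)$. By Fact \ref{basic}(1), $f$ is irreducible in every $G$-field extension of $K$. By compactness, there is a finite $J$ with $H\leqslant J\leqslant G$ such that $f$ is irreducible in every $J$-field extension of $K$. Take an e.c.\ $J$-field $K'\supseteq K$. Then $\gal(K')$ maps onto $\gal(N/K)$, so $\gal((K')^H)$ maps onto $\gal(N/K^H)$ over $H$. By Fact \ref{basic}(4), $\gal((K')^H)\cong\widetilde J_H$ over $H$.

The last assertion follows, since finitely many cocycles always factor through a finite quotient over $H$.
\end{proof}

\begin{example}\label{ranks}
Let $A$ be a torsion Abelian group with primary parts $A_{(p)}$, let $H\leqslant J\leqslant A$ be finite, and let $K$ be an e.c.\ $A$-field. Write $\rk$ for the minimal number of generators. The group $\widetilde J$ is the product over all $p$ of the free pro-$p$ groups of rank $\rk(J_{(p)})$. By the Nielsen--Schreier formula \cite[17.6.2]{FJ}, the pro-$p$ factor of $\widetilde J_H$ has rank
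$$1+[J_{(p)}:H_{(p)}](\rk(J_{(p)})-1).$$
An infinite Abelian $p$-group other than $C_{p^\infty}$ has arbitrarily large finite non-cyclic subgroups. By Proposition \ref{invariants}, $\gal(K^H)$ is pronilpotent, and its $p$-Sylow subgroup is free pro-$p$ of rank
$$m_A(H,\Ff_p)=\begin{cases}
1+[A_{(p)}:H_{(p)}](\rk(A_{(p)})-1)&\text{if $A_{(p)}$ is finite,}\\
1&\text{if }A_{(p)}\cong C_{p^\infty},\\
\infty&\text{otherwise.}
\end{cases}$$
Here $\infty$ stands for some infinite cardinal. If $S$ is non-trivial, then $d_S(\cE)=0$ for every pronilpotent $\cE$, because the prime-to-$p$ factor of $\cE$ has no invariants in $S$.
\end{example}

\section{Negative results}\label{secneg}
In this section we prove Theorem \ref{negative}. We assume that $G$ is not flat and that $K$ is an e.c.\ $G$-field. By Proposition \ref{flat}, we can fix $p$ and $d\in\Gg(K)$ such that $[d]\neq0$. By Fact \ref{basic}(1), we have $[d]\neq 0$ in every $G$-field extension of $K$ as well.

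Adjoining roots along an orbit is an idea from Hrushovski's argument for $\Zz^2$. Formulas involving a non-trivial Kummer coset are used in \cite[Section 4]{BK3} to exclude model companions, and related obstructions appear in \cite{BK4} and \cite{Ya}. We use such a formula to define the orbits themselves.

\begin{prop}\label{orbits}
Let $H\leqslant G$ be finitely generated and $n>0$. The relation $b\in Ha$ between $n$-tuples is defined by one formula, with the parameter $d$, in $K$ and in all e.c.\ extensions of $K$.
\end{prop}
\begin{proof}
For tuples $u,v$ of length $n+1$, let $\Phi(u,v)$ be the existential formula saying that there is a tuple $x$, fixed by the generators of $H$, such that
$$[1/\ell_u(x)]=0\quad\text{and}\quad[1/\ell_v(x)]=[d].$$
If $v=hu$ with $h\in H$, then $\ell_v(x)=h(\ell_u(x))$ for each $H$-invariant $x$, so $\Phi(u,v)$ fails.

Suppose that $v\notin Hu$ and that the last coordinate of $v$ is $d$. Let $X=Hu\cup Hv$. For $w\in Hu$, let $d_w$ be the neutral element of $\Gg$. For $w\in Hv$, let $d_w$ be the last coordinate of $w$. Then $h(d_w)=d_{hw}$. Hence the action of $H$ extends to the field from Lemma \ref{cyclic}(1) by $h(x)=x$ and $h(y_w)=y_{hw}$. This is a regular $H$-field extension in which $\Phi(u,v)$ holds. By Fact \ref{basic}(2), $\Phi(u,v)$ holds in $K$.

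Therefore $b\in Ha$ is equivalent to $\exists z\,\neg\Phi((a,z),(b,d))$. The same argument applies to every e.c.\ extension of $K$.
\end{proof}

Given a subset $X$ of a field and an $(n+1)$-tuple $c$, we say that $c$ \emph{codes} the set
$$R_c:=\{u\in X^n\ |\ [1/\ell_u(c)]=0\}.$$

\begin{lemma}\label{coding}
Let $X\subseteq K$. If $X$ is finite, then all subsets of all powers $X^n$ have codes in $K$. If $X$ is countable, then they all have codes in a single e.c.\ extension of $K$.
\end{lemma}
\begin{proof}
For $R\subseteq X^n$, consider the formulas $[1/\ell_u(x)]=0$ for $u\in R$, and $[1/\ell_u(x)]=[d]$ for $u\in X^n\setminus R$. By Lemma \ref{cyclic}(2), they are finitely satisfiable in $K$. This proves the first assertion. If $X$ is countable, each such set of formulas is realized in an $\aleph_1$-saturated elementary extension of $K$. We embed this extension into an e.c.\ $G$-field. The formulas are existential, so they remain true, and we still have $[d]\neq0$.
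\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $H\leqslant G$ be infinite and finitely generated.

(1) By Lemma \ref{cyclic}(3), it is enough to show that $V_p(K)$ is infinite. Suppose not. Replacing $H$ with a subgroup of finite index, we may assume that it acts trivially on $V_p(K)$. Let $s_1,\dots,s_r\neq1$ generate $H$. We will find $e_i\in\Gg(K)$ such that
\begin{equation}
\bigoplus_{i=1}^r\bigl(s_i(e_i)\ominus e_i\bigr)=d.\tag{$*$}
\end{equation}
This gives $[d]=0$, a contradiction.

Consider $\Gg$-valued variables $t_{h,i}$, for $h\in H$ and $1\leqslant i\leqslant r$, and the equations
\begin{equation}
\bigoplus_{i=1}^r(t_{hs_i,i}\ominus t_{h,i})=h(d).\tag{$E_h$}
\end{equation}
Let $\Sigma\subseteq H$ be finite and non-empty. Since $H$ is infinite, there are $h\in\Sigma$ and $i$ such that $hs_i\notin\Sigma$. The variable $t_{hs_i,i}$ occurs only in $(E_h)$ and $(E_{hs_i})$, and $(E_h)$ expresses it through other variables. By induction on $|\Sigma|$, the equations indexed by $\Sigma$ define a scheme isomorphic to a power of $\Gg$. Passing to the direct limit, the coordinate ring of the whole system is a domain, and it remains one over $K^{\alg}$. Its field of fractions is a regular $H$-field extension of $K$, where $g(t_{h,i})=t_{gh,i}$. The elements $t_{1,i}$ solve $(*)$ there. By Fact \ref{basic}(2), $(*)$ has a solution in $K$.

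(2) Embed the field of rational functions $K(t_g:g\in G)$, with $G$ permuting the variables, into an e.c.\ $G$-field $K_1$. The orbit $X:=Ht_1$ is countably infinite. By Lemma \ref{coding}, there is an e.c.\ $K_2\supseteq K_1$ in which all relations on $X$ have codes. By Proposition \ref{orbits}, $X$ is definable in $K_2$. Fix a bijection between $X$ and $\Nn$. The graphs of addition and multiplication are then definable in $K_2$, and all subsets of $X$ form a uniformly definable family.

(3) Let $\sigma\in G$ have infinite order and let $C$ be its fixed field. It is PAC, hence infinite. By Fact \ref{basic}(2), for each $u\in C^\times$ there is $a\in K^\times$ with $\sigma(a)=ua$. If also $\sigma(b)=vb$, where $v\in C^\times$, then the $\langle\sigma\rangle$-orbit of $(a,b)$ consists of the pairs $(u^na,v^nb)$. By Proposition \ref{orbits}, the following set is definable:
$$\{(u,v,u^n,v^n)\ |\ u,v\in C^\times,\ n\in\Zz\}.$$
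Suppose that some $t\in C^\times$ has infinite order. Then $t^{\Zz}$ is definable. Taking $u=t$ and $v=t^m$, we see that the map $(t^m,t^n)\mapsto t^{mn}$ is definable too. So $K$ interprets the ring $\Zz$.

Otherwise, the uniformly definable groups $\langle u\rangle$, for $u\in C^\times$, are finite, and every finite subset of $C^\times$ lies in one of them. By Lemma \ref{coding}, for each $n$ the finite subsets of $(C^\times)^n$ form a uniformly definable family. We interpret $\Nn$ as the finite subsets of $C^\times$ modulo the existence of a bijection. Sums and products are defined using bijections with disjoint unions and with Cartesian products.

(4) Since $G$ is countable, we may take $K$ and $K_1$ in (2) countable. Let $\omega(c)$ say that $R_c\subseteq X^2$ is a linear order of $X$ in which each non-empty coded subset of $X$ has a least element. Let $\mathcal W$ be the set of all $R\subseteq X^2$ for which there are a countable e.c.\ $K'\supseteq K_1$ and a tuple $c$ in $K'$ such that $R=R_c$ and $K'\models\omega(c)$.

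A $G$-field is e.c.\ if and only if, whenever a tuple fails an existential formula $\varphi$, it satisfies an existential formula which contradicts $\varphi$ in all $G$-fields. This is a Borel condition on countable structures, so $\mathcal W$ is analytic. It contains all well-orders of $X$, as one sees by taking countable elementary substructures of $K_2$. The set of well-orders is not analytic \cite[Section 27]{Ke}. Hence there are $K'$ and $c$ as above such that $R_c$ is not a well-order. By Lemma \ref{coding}, all subsets of $X$ have codes in some e.c.\ $K''\supseteq K'$. Neither $X$ nor $R_c$ changes in this regular extension, so $K''\models\neg\omega(c)$.
\end{proof}

\section{Positive results}\label{secpos}

\subsection{Galois axioms}
Let $H$ be a finite group, and let $m$ assign an element of $\Nn\cup\{\infty\}$ to each simple module $S$.

\begin{definition}\label{axioms}
The theory $\Ax(H,m)$ says about an $H$-field $K$ that:
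\begin{enumerate}
\item $K$ is strict and perfect;
\item $K^H$ is PAC;
\item $\gal(K)$ is pronilpotent;
\item $d_S(\gal(K^H))=m(S)$ for all $S$.
\end{enumerate}
For a locally finite group $G$, the \emph{Galois axioms} $\Ax(G)$ are the union of the theories $\Ax(H,m_G(H,\cdot))$ over all finite $H\leqslant G$.
\end{definition}

These conditions are first-order. For (2), see \cite[Section 11.3]{FJ}. For (3), one excludes each finite non-nilpotent Galois group. For (4), note that a finite group $B$ over $H$ is a quotient of $\gal(K^H)$ over $H$ if and only if $K$ has a field extension of degree $|B^\circ|$ with a faithful action of $B$ extending the action on $K$. This is expressed by a sentence. Since $k$ cocycles define a homomorphism into $S^k\rtimes H$, we have $d_S(\gal(K^H))\geqslant k$ if and only if there is such a quotient $B$ with $|B|\leqslant|S|^k|H|$ and $d_S(B)\geqslant k$.

By Fact \ref{basic}, Lemma \ref{nilpotent} and Proposition \ref{invariants}, we have $\Ax(G)\subseteq T_G$. For a torsion Abelian group, (3) and (4) may be replaced by the statement that $\gal(K^H)$ is pronilpotent with the Sylow ranks listed in Example \ref{ranks}.

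We call a perfect $H$-field $L$ \emph{admissible} if $\gal(L)$ is pronilpotent and $d_S(\cE(L))\leqslant m(S)$ for all $S$. The next proof combines Lemma \ref{embprop} with the field crossing argument behind the Embedding Lemma for PAC fields \cite[Lemma 20.2.2]{FJ}.

\begin{lemma}\label{embedding}
Let $K_0\subseteq K$ and $K_0\subseteq L$ be regular extensions of perfect $H$-fields, where $K\models\Ax(H,m)$ and $L$ is admissible. Then $L$ is isomorphic over $K_0$ to a relatively algebraically closed $H$-subfield of an elementary extension of $K$.
\end{lemma}
\begin{proof}
By compactness, it is enough to embed $L$ over $K_0$ into an elementary extension of $K$ so that finitely many given irreducible polynomials over $L$ stay irreducible. Let $N\supseteq L$ be a finite Galois extension of $L^H$ in which they split. We identify the algebraic closures of $K_0$ in $K^{\alg}$ and in $L^{\alg}$, and we set $N_0:=N\cap K_0^{\alg}$.

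Let $B$ and $B_0$ be the images of $\cE(L)$ in $\aut(N)\times H$ and in $\aut(N_0)\times H$. They are finite groups over $H$, and $B^\circ=\gal(N/L)$. Both $\cE(L)$ and $\cE(K)$ map onto $\cE(K_0)$. Hence $\cE(K)$ preserves $N_0$, and restriction gives an epimorphism $\alpha:\cE(K)\to B_0$. Let $F:=K^H$, so that $\cE(K)=\gal(F)$ is projective. By Lemma \ref{embprop}, $\alpha$ lifts to an epimorphism $\gamma:\gal(F)\to B$.

The extension $N_0\subseteq N$ is regular, so $N\otimes_{N_0}F^{\alg}$ has a field of fractions $\Omega$. We let $\tau\in\gal(F)$ act on $\Omega$ as $\gamma(\tau)\otimes\tau$. This action is faithful and has open stabilizers. If $D$ is its fixed field, then restriction $\gal(\Omega/D)\to\gal(F)$ is an isomorphism. Thus $\Omega=D\otimes_FF^{\alg}$, and $D$ is regular over $F$.

Since $F$ is PAC, there are $K^*\succcurlyeq K$ and an $F$-embedding of $D$ into $F^*:=(K^*)^H$. It extends to a $\gal(F)$-equivariant embedding of fields
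$$\iota:\Omega\longrightarrow F^*\otimes_FF^{\alg}.$$
On the right-hand side, the fixed field of $\gal(K)$ is $F^*\otimes_FK=K^*$, and $\gal(F)$ acts on it through the given action of $H$. We have $\gamma(\gal(K))=\gal(N/L)$. Therefore $\iota$ restricts to an $H$-field embedding $L\to K^*$ over $K_0$. Moreover, $\gal(K)$ permutes transitively the roots in $\iota(N)$ of each of the given polynomials. So they are irreducible over $K^*$.
\end{proof}

For the trivial group, the next theorem is a case of the quantifier elimination for Frobenius fields from \cite{CDM}.

\begin{theorem}\label{types}
Let $K_1,K_2\models\Ax(H,m)$. Every isomorphism between relatively algebraically closed $H$-subfields of $K_1$ and $K_2$ is an elementary map. For a locally finite group $G$, the same holds for models of $\Ax(G)$ and their $G$-subfields.
\end{theorem}
\begin{proof}
We identify the two subfields with one $H$-field $K_0$, and we set $L_0:=K_1$. By Lemma \ref{embedding}, there is a regular extension $L_0\subseteq L_1$ such that $L_1$ is isomorphic over $K_0$ to an elementary extension of $K_2$. Given a regular extension $L_i\subseteq L_{i+1}$ of models of $\Ax(H,m)$, we apply the lemma with $L_i$ in place of both $K_0$ and $K$. We get a regular extension $L_{i+1}\subseteq L_{i+2}$ such that $L_i\preccurlyeq L_{i+2}$. The union of this chain is an elementary extension of both $L_0$ and $L_1$. Hence $K_1\equiv_{K_0}K_2$.

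The last assertion follows, since each $L_G$-formula is an $L_H$-formula for some finite $H\leqslant G$.
\end{proof}

As a first application, we get a short proof of the locally finite part of Fact \ref{yanagawa}. By Example \ref{ranks}, it contains the existence criterion of \cite[Theorem 1.1]{BK1}.

\begin{cor}\label{companion}
For a locally finite group $G$, the theory $G$-$\mathrm{TCF}$ exists if and only if $m_G(\{1\},\Ff_p)$ is finite for all $p$.
\end{cor}
\begin{proof}
Suppose that $G$-TCF exists and let $K$ be its model. Modulo $G$-TCF, irreducibility of monic polynomials of degree $p$ is equivalent to an existential formula $\psi$. The statement that $\psi$ implies irreducibility is universal, so it holds in all $G$-fields. By compactness, it holds in all $J$-fields for some finite $J\leqslant G$. Let $K'\supseteq K$ be an e.c.\ $J$-field. It contains no extension of $K$ of degree $p$, so $\Hom(\gal(K),\Ff_p)$ embeds into $\Hom(\gal(K'),\Ff_p)$. The latter group is finite, since $\gal(K')$ is open in $\widetilde J$.

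Conversely, suppose that all these numbers are finite. Let $L\models\Ax(G)$ and let $L'\supseteq L$ be an e.c.\ $G$-field. It is enough to show that this extension is regular, for then $L\preccurlyeq L'$ by Theorem \ref{types}, and $L$ is e.c. Fix $p$, and take $J$ at which the supremum defining $m_G(\{1\},\Ff_p)$ is attained. Choose an epimorphism $\gal(L^J)\to\widetilde J$ over $J$. By Remark \ref{inflation}, all homomorphisms $\gal(L)\to\Ff_p$ factor through $\widetilde J_{\{1\}}$. By the Frattini property, the composition $\gal((L')^J)\to\gal(L^J)\to\widetilde J$ is onto, so $\gal(L')$ maps onto $\widetilde J_{\{1\}}$. Hence no non-zero homomorphism $\gal(L)\to\Ff_p$ vanishes on the image of $\gal(L')$. Since $p$ was arbitrary and $\gal(L)$ is pronilpotent, this image is $\gal(L)$.
\end{proof}

\subsection{Amalgamation}
We use the following criterion of Chernikov and Ramsey.

\begin{fact}[{\cite[Theorem 5.7]{CR}}]\label{crit}
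A complete theory is $\mathrm{NSOP}_1$ if it has the following property. Whenever $M$ is a model, $b_0c_0\equiv_Mb_1c_1$, and the types $\mathrm{tp}(c_1/Mc_0)$, $\mathrm{tp}(c_0/Mb_0)$, $\mathrm{tp}(c_1/Mb_1)$ are finitely satisfiable in $M$, there is $b$ such that $bc_0\equiv_Mbc_1\equiv_Mb_0c_0$.
\end{fact}

Frobenius fields are known to be NSOP$_1$ (see \cite{KR,Ch2}). The field-theoretic part of the next proof follows the amalgamation arguments of \cite{CH} and \cite{Ch2}. The additional point is to keep the amalgam admissible, which is done by Lemma \ref{minimal}.

\begin{theorem}\label{nsop}
The theory $\Ax(H,m)$ is $\mathrm{NSOP}_1$.
\end{theorem}
\begin{proof}
Let $\Kk$ be a monster model of a completion and let $M\preccurlyeq\Kk$ be small. A \emph{closed} subfield is a small relatively algebraically closed $H$-subfield of $\Kk$ containing $M$. Let $\cl(a)$ be the least closed subfield containing $a$. All $H$-fields below contain $M$, so they are strict, and we regard the groups $\cE(\cdot)$ as groups of automorphisms. We call closed subfields $U,W$ \emph{independent} if they are algebraically independent over $M$ and the map
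$$\cE(\Kk)\longrightarrow\cE(U)\times_{\cE(M)}\cE(W)$$
is onto. This relation is symmetric.

\medskip\noindent\textbf{Claim 1.}
If $\mathrm{tp}(a/Mb)$ is finitely satisfiable in $M$, then $U=\cl(a)$ and $W=\cl(b)$ are independent.

\begin{proof}[Proof of Claim 1]
Finite satisfiability in a model has the extension property on both sides. The sets $U$ and $W$ are invariant under the automorphisms of $\Kk$ over $Ma$ and over $Mb$, respectively. Hence $\mathrm{tp}(U/W)$ is finitely satisfiable in $M$. In particular, $U$ and $W$ are linearly disjoint over $M$.

The kernel of $\cE(\Kk)\to\cE(U)$ is $\gal(\Kk U^{\alg})$, and similarly for $W$ and $M$. By Galois theory, it remains to show that
$$\Kk U^{\alg}\cap\Kk W^{\alg}=\Kk M^{\alg}.$$
A finite extension $N$ of $\Kk$ contained in this intersection is isomorphic to $\Kk[X]/(f)$ and to $\Kk[X]/(g)$, for some monic $f\in U[X]$ and $g\in W[X]$. The existence of an isomorphism between these two $\Kk$-algebras is a first-order condition on the coefficients. So we may replace $f$ with a polynomial over $M$, and then $N\subseteq\Kk M^{\alg}$.
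\end{proof}

Take $b_i,c_i$ as in Fact \ref{crit}, and set $U_i:=\cl(c_i)$, $W_i:=\cl(b_i)$, and $D_2:=\cl(c_0c_1)$. By Claim 1, the pairs $(U_0,U_1)$, $(U_0,W_0)$, $(U_1,W_1)$ are independent. There is an $H$-field isomorphism $W_0\to W_1$ over $M$ taking $b_0$ to $b_1$.

In a large algebraically closed field containing $\Kk$, choose a copy $W$ of the $H$-field $W_0$ over $M$, algebraically independent from $D_2$ over $M$. Let $f_i:W_i\to W$ be isomorphisms over $M$ with $f_0(b_0)=f_1(b_1)$. By regularity, $f_i$ extends to an isomorphism $W_i^{\alg}\to W^{\alg}$ over $M^{\alg}$. By linear disjointness, it extends further to an isomorphism
$$f_i:(U_iW_i)^{\alg}\longrightarrow(U_iW)^{\alg}$$
over $U_i^{\alg}$. For $i=0,1$, let $D_i:=f_i(\cl(b_ic_i))$ with the transported action of $H$. Each of $D_0,D_1,D_2$ is a regular extension of two of the $H$-fields $U_0,U_1,W$, and its group $\cE(\cdot)$ maps onto the fibre product of their groups over $\cE(M)$.

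Let $\cP$ be the profinite group of those triples
$$(\tau_0,\tau_1,\tau_2)\in\cE(D_0)\times\cE(D_1)\times\cE(D_2)$$
for which $\tau_0=\tau_1$ on $W^{\alg}$, and $\tau_i=\tau_2$ on $U_i^{\alg}$ for $i=0,1$. The group $\cP$ maps onto each factor. Indeed, one coordinate prescribes the restrictions to two of the fields $U_0^{\alg},U_1^{\alg},W^{\alg}$. On the third one, choose any lift of the same element of $\cE(M)$. The remaining two coordinates then exist by the previous paragraph.

\medskip\noindent\textbf{Claim 2.}
Each triple in $\cP$ extends to an automorphism of $\Omega:=D_0^{\alg}D_1^{\alg}D_2^{\alg}$.

\begin{proof}[Proof of Claim 2]
The fields $D_0^{\alg}$ and $D_1^{\alg}$ are linearly disjoint over $W^{\alg}$, so $\tau_0\cup\tau_1$ extends to their compositum. This extension agrees with $\tau_2$ on the perfect field $\Lambda:=U_0^{\alg}U_1^{\alg}$. Since $D_2^{\alg}$ is Galois over $\Lambda$, it is enough to show that
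$$D_2^{\alg}\cap D_0^{\alg}D_1^{\alg}=\Lambda.$$
Write an element $z$ of the intersection as $r(v_0,v_1)$, where $r$ is a rational function over the prime field and $v_i$ is a tuple from $D_i^{\alg}$. There is a finite tuple $w$ from $W$ such that each coordinate of $v_i$ is a root of a polynomial over $U_i[w]$ with non-zero leading coefficient. Consider the statement that these leading coefficients are non-zero and that the polynomials have roots $v_0,v_1$ with $z=r(v_0,v_1)$. It is a formula in $w$ over $D_2^{\alg}$ in the theory of algebraically closed fields. Since $w$ is independent from $D_2^{\alg}$ over $M^{\alg}$, this formula has a solution in $M^{\alg}$. The corresponding roots lie in $U_0^{\alg}$ and $U_1^{\alg}$, so $z\in\Lambda$.
\end{proof}

By Claim 2 and Artin's theorem, $\cP=\gal(\Omega/F)$ for a perfect field $F$. We apply Lemma \ref{minimal} to the three epimorphisms $\gal(F)\to\cE(D_i)$. This is possible, since each $\cE(D_i)$ is a quotient of $\cE(\Kk)$ over $H$. Let $\cQ\leqslant\gal(F)$ be the resulting subgroup and let $L$ be the fixed field of $\cQ^\circ$. Then $L$ is a perfect $H$-field with $\cE(L)=\cQ$, and it is a regular extension of each $D_i$.

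We check that $L$ is admissible. The group $\gal(L)=\cQ^\circ$ is pronilpotent. If $m(S)$ is finite, then
$$m(S)=d_S(\cE(M))\leqslant d_S(\cE(D_i))\leqslant d_S(\cE(\Kk))=m(S).$$
So all cocycles $\cE(D_i)\to S$ are inflated from $\cE(M)$. By Lemma \ref{minimal}, the same holds for all cocycles $\cQ\to S$. Thus $d_S(\cQ)=m(S)$.

By Lemma \ref{embedding} and saturation, there is an isomorphism $\iota$ over $D_2$ from $L$ onto a closed subfield of $\Kk$. For $i=0,1$, the map $\iota f_i$ takes $\cl(b_ic_i)$ isomorphically onto the closed subfield $\iota(D_i)$, and it fixes $U_i$ pointwise. By Theorem \ref{types}, it is elementary. Hence $b:=\iota f_0(b_0)=\iota f_1(b_1)$ satisfies $bc_i\equiv_Mb_ic_i$ for $i=0,1$, as required by Fact \ref{crit}.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{positive}]
(1) Fix the characteristic. For a finite $H\leqslant G$ and a finite Galois extension $N$ of the prime field, the isomorphism type of the $H$-field $K\cap N$ is expressed by a sentence. These sentences determine the algebraic part of $K$, since an inverse limit of non-empty finite sets of isomorphisms is non-empty. By Theorem \ref{types}, together with $\Ax(G)$ they form a complete theory.

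(2) This follows from Theorem \ref{types} and Fact \ref{basic}(1).

(3) A formula with SOP$_1$ would belong to $L_H$ for some finite $H\leqslant G$. So by Theorem \ref{nsop}, every model of $\Ax(G)$ is NSOP$_1$.

(4) We use Corollary \ref{companion} and Proposition \ref{invariants}. If $G$-TCF exists, then the Sylow subgroups of the pronilpotent group $\gal(K)$ are finitely generated. Hence $\gal(K)$ is small, and so is $\gal(K^H)$ for each finite $H\leqslant G$. The PAC field $K^H$ is then simple, and it interprets the $L_H$-reduct of $K$. Thus no $L_G$-formula has the tree property.

If $G$-TCF does not exist, then $\Hom(\gal(K),\Ff_p)$ is infinite for some $p$. Let $F$ be obtained from $K$ by adjoining the $p$-th roots of unity. Then $F$ is PAC, it is interpretable in $K$, and $V_p(F)$ is infinite. By Lemma \ref{cyclic}(3), $K$ has TP$_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
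If $G$ is locally free, then $G$-TCF exists by Fact \ref{yanagawa}, and its models are algebraically closed by Proposition \ref{flat}. It is simple, because $G$-TCF is simple whenever it exists and its models have small absolute Galois groups \cite[Corollary 4.31]{Ho}. Together with Theorem \ref{positive} and its proof, this gives all the assertions for locally free and for locally finite groups.

Let $G$ be neither locally free nor locally finite. By Fact \ref{yanagawa}, $G$-TCF does not exist. If $G$ is not flat, then both items follow from Theorem \ref{negative}, since arithmetic has the strict order property, and hence SOP$_1$. If $G$ is flat, then only Item (1) is at stake. In this case all models of $T_G$ are algebraically closed, so all their extensions are regular. If they were all elementary, then $T_G$ would be a model companion, which is impossible.

The classes of groups listed in Item (2) are covered by Proposition \ref{flatfree} below and by the fact that flat groups are torsion-free.
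\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
For torsion groups, we apply Theorem \ref{positive}, Corollary \ref{companion} and Example \ref{ranks}. Subgroups of $\Qq$ are locally free, so they were treated in the previous proof. Any other Abelian group has an element of infinite order and contains some $C_p$ or $\Zz^2$. It is not flat, and Theorem \ref{negative}(3) and Fact \ref{yanagawa} apply.
\end{proof}

\section{Further results}\label{secmisc}

\subsection{A limit law}
The theories $J$-TCF, for finite $J\leqslant G$, need not form a chain \cite[Example 2.22]{BK1}. They do converge once the algebraic part is fixed as below.

\begin{cor}
Let $G$ be locally finite, and let $k$ be the algebraic closure of a prime field, with the trivial action. An $L_G$-sentence holds in the e.c.\ $G$-fields extending $k$ if and only if, for all sufficiently large finite $J\leqslant G$, it holds in the e.c.\ $J$-fields extending $k$.
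\end{cor}
\begin{proof}
By Theorem \ref{types}, $\Ax(G)$ together with the sentences describing $k$ is complete. Each of these axioms holds in the e.c.\ $J$-fields extending $k$ for all large $J$, because $d_S(\widetilde J_H)$ is non-decreasing in $J$ with supremum $m_G(H,S)$. The result follows by compactness.
\end{proof}

\begin{example}
Let $A$ be a divisible torsion Abelian group, and let $K$ be an e.c.\ $A$-field with algebraic part $K_0$. Since $A$ has no non-trivial finite quotients, it acts trivially on $K_0$. Then $K\otimes_{K_0}K_0^{\alg}$ is an algebraic $A$-field extension of $K$, so $K_0$ is algebraically closed. By Theorem \ref{positive}, all e.c.\ $A$-fields of a given characteristic are elementarily equivalent.

For $A=C_{p^\infty}^n$ or $A=(\Qq/\Zz)^n$, Example \ref{ranks} gives a recursive set of axioms, so this complete theory is decidable. If $n\geqslant2$, then it is NSOP$_1$ and not simple, and $A$-TCF does not exist.
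\end{example}

\subsection{Flat groups}\label{secflat}
Whether every flat group is locally free is a mod $p$ version of a question of Bieri about groups of homological dimension one (see \cite{DL,KLL}). A positive answer would remove the assumption from Corollary \ref{classification}(2). We record the cases used above. The argument is of the same kind as those in \cite{KLL} and \cite[Section 9]{Ya}.

\begin{prop}\label{flatfree}
A finitely generated flat group $H$ is free if it is finitely presented, solvable, or linear.
\end{prop}
\begin{proof}
Let $\Lambda=\Ff_p[H]$. Its augmentation ideal is a flat module, and it has the form $\Lambda^r/R$. By flatness, each finite subset of $R$ is fixed pointwise by some homomorphism $\theta:\Lambda^r\to R$ \cite[Theorem 4.23]{Lam}. If $H$ is finitely presented, we take a finite generating set of $R$. If $\Lambda$ embeds into a division ring $D$, we take a finite subset of $R$ with the same $D$-span as $R$. In both cases $\theta$ is the identity on $R$, so the augmentation ideal is projective. A torsion-free group of cohomological dimension at most one over a field is free \cite{Sw}, so $H$ is free.

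If $H$ is solvable, then $\Lambda$ is an Ore domain \cite{KLM}, so it embeds into a division ring. If $H$ is linear, then by Platonov's theorem it has a subgroup $H_0$ of finite index which is residually a finite $p$-group for some $p$. The second cohomology group of the pro-$p$ completion of $H_0$ with coefficients in $\Ff_p$ embeds into $H^2(H_0,\Ff_p)=0$, so this completion is free pro-$p$. Hence $\Ff_p[H_0]$ embeds into a ring of power series in finitely many non-commuting variables, and so into a Malcev--Neumann division ring. Therefore $H_0$ is free. A torsion-free virtually free group is free \cite{Sw}, so $H$ is free.
\end{proof}

\end{document}
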